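\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\loc}{\text{\rm loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\dashint}{\mathop{\,\rlap{--}\!\!\int}\nolimits}
\newcommand\sfu{{\sf u}}
\newcommand\sfv{{\sf v}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gm{\mathfrak{m}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bM{\mathbb{M}}
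\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[The exact range of $p$ for equations with $L_d$-drift]
{The exact range of $p$ in the $W^2_p$-theory of fully nonlinear
elliptic equations with $L_d$-drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fully nonlinear equations, sharp exponents, solvability,
unbounded coefficients}
\subjclass[2020]{35J60, 35J15, 35B45}

\begin{abstract}
We study uniformly elliptic equations $H(u,Du,D^2u,x)=0$ that are close
in a BMO sense to convex ones and have the first order ``coefficient''
in $L_d$. We prove that $W^2_p$-estimates, $p>1$, hold for this class
exactly when $d_*<p<d$. The number $d_*$ is explicit, depends only on
$d$ and the ellipticity constant, and can be smaller than $d/2$. The
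constants depend on the drift only through its $L_d$-norm. The Dirichlet
problem in $C^{1,1}$-domains is solvable in $W^2_p$ in this whole range.
With continuous boundary data it is solvable in $W^2_{p,\loc}\cap C$ if,
in addition, $p>d/2$.
\end{abstract}

\maketitle

\mysection{Introduction and main results}

This article is about the equation
\begin{equation}\label{eq}
H[u](x):=H\big(u(x),Du(x),D^2u(x),x\big)=0
\end{equation}
in a bounded open set $\Omega\subset\bR^d$, $d\ge2$. The arguments of
$H(\sfu,x)$ are $x\in\bR^d$ and $\sfu=(\sfu',\sfu'')$, where
$\sfu'=(\sfu'_0,[\sfu'])\in\bR\times\bR^d$ and $\sfu''$ is in the space
$\bS$ of symmetric $d\times d$ matrices. We let $H$ grow in $Du$ like
$\gb(x)|Du|$ with a drift $\gb\in L_d$. Krylov \cite{Kr_20} proved
interior $W^2_p$-estimates and solvability for such equations when
$d_0<p<d$. His $d_0\in(d/2,d)$ is unspecified and depends on the
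$L_d$-norm of $\gb$, and his estimate involves a radius determined by
the function $\gb$ itself. We find the exact range of $p$, show that
only the norm of $\gb$ matters for the constants, and extend the theory
up to the boundary.

The $W^2_p$-theory of fully nonlinear equations starts with Caffarelli
\cite{Ca_89}, who treated $p>d$. Escauriaza \cite{Es_93} reached some
$p<d$ with the help of the theorem of Fabes and Stroock \cite{FS_84},
and Winter \cite{Wi_09} obtained boundary estimates. The structural
assumptions used below come from \cite{Kr_17,Kr_18}, where $p>d$ and the
drift is bounded. For drift in $L_d$, Aleksandrov's estimate with the
free term in $L_p$, $p$ close to $d$, is due to Krylov \cite{Kr_21a}; an
analytic proof is given by Jung and Woo \cite{JW_25}. Papers
\cite{DK_21,Kr_21c} admit Morrey drifts, which we do not cover. For
$\gb\in L_d$ they give an unspecified threshold larger than $d/2$ and
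constants that depend on $\gb$ itself. Linear equations with VMO
coefficients and $L_d$-drift are treated in \cite{Kr_21b}, and critical
exponents for Pucci's equations are discussed in \cite{DKi}.

Pucci's conjecture on the best exponent in Aleksandrov's estimate,
settled in the plane in \cite{AIM}, was recently proved by Chen,
Trudinger, and Wang \cite{CTW} and by Hung and Wu \cite{HW}. Paper
\cite{CTW} also finds the best exponent for the class $\bS_\delta$ used
here, and allows drift in $L_{2p}$, $2p>d$. In our notation that exponent
is $d_*\vee(d/2)$, so the numbers defining $d_*$ are due to \cite{CTW}.
We also take from there the Hessian inequality behind Section
\ref{sec:per}. Combined with Escauriaza's argument, \cite{CTW} leads to
interior $W^2_p$-estimates for $p>d_*\vee(d/2)$ and bounded drift. What
is new here is the range $d_*<p\le d/2$, in which solutions may be
unbounded, and the critical drift of arbitrary size, with no loss in the
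exponent and with constants controlled by its norm.

We now fix the notation. Let $\delta\in(0,1]$, and let $\bS_\delta$ be
the set of $a\in\bS$ with eigenvalues in $[\delta,\delta^{-1}]$. For
$X\in\bS$ put $|X|=(\tr X^2)^{1/2}$ and
$$
P^+_\delta(X)=\max_{a\in\bS_\delta}\tr(aX),\qquad
P^-_\delta(X)=\min_{a\in\bS_\delta}\tr(aX).
$$
By $\cF_\delta$ we denote the set of convex functions $\bar F$ on $\bS$
such that $\bar F(0)=0$ and $D\bar F\in\bS_\delta$ wherever $D\bar F$
exists. We fix constants $\|b\|,K_0,K_F,\tau_0\ge0$, $R_0\in(0,1]$, and
nonnegative Borel functions $\bar G$ and $\gb$ with
$\|\gb\|_{L_d(\bR^d)}\le\|b\|$. The set $\cL(\delta,\|b\|)$ consists of
the operators $L=a^{ij}D_{ij}+b^iD_i$ with measurable
$\bS_\delta$-valued $a$ and $\|b\|_{L_d(\bR^d)}\le\|b\|$. As usual,
$B_r(x)$ is the open ball, $B_r=B_r(0)$, $\dashint$ is the average, and
$\Omega^\rho=\{x\in\Omega:\dist(x,\partial\Omega)>\rho\}$.

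For $s>0$ and $m=0,\dots,d$ introduce the Krawtchouk polynomials
$$
\cK_m(x,s)=\sum_{l=0}^m\binom ml\binom dl^{-1}\binom xl(-1-s)^l .
$$
For $m\ge1$ let $z_m(s)$ be the smallest zero of $\cK_m(\cdot,s)$, and set
\begin{equation}\label{dstar}
d_*=d_*(d,\delta)=\max_{1\le m\le d-1}z_m\Big(\delta^2\,\frac{d-m}m\Big).
\end{equation}
The function $d_*$ is continuous in $\delta$, $d_*(d,1)=1$, and
\begin{equation}\label{radial}
\frac d{1+(d-1)\delta^2}\le d_*<d
\end{equation}
(see Section \ref{sec:per}). In particular, $d_*<d/2$ if $d\ge3$ and
$\delta$ is close to $1$.

The next two assumptions are those of \cite{Kr_20}. Their parameters
$\hat\theta,\theta\in(0,1]$ will be chosen in the theorems.

\begin{assumption}\label{as1}
We have $H=F+G$ with Borel $F=F(\sfu'_0,\sfu'',x)$ and $G=G(\sfu,x)$
such that $F(\sfu_0',0,x)=0$ and
$$
|G(\sfu,x)|\le\hat\theta|\sfu''|+K_0|\sfu'_0|+\gb(x)\big|[\sfu']\big|+\bar G(x).
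$$
\end{assumption}

\begin{assumption}\label{as2}
(i) The Lipschitz constant of $F$ in $\sfu''$ is at most $K_F$, and
$$
|F(\sfu'_0,\sfu'',x)-F(\sfv'_0,\sfu'',x)|\le\omega_F(|\sfu'_0-\sfv'_0|)|\sfu''|,
$$
where $\omega_F$ is continuous, nondecreasing, and $\omega_F(0)=0$.

(ii) For every $B_r(z)\subset\Omega$ with $r\le R_0$ and every $\sfu'_0$
there is $\bar F\in\cF_\delta$ such that, whenever $|\sfu''|=1$,
\begin{equation}\label{bmo}
\dashint_{\Omega\cap B_r(z)}\sup_{\tau>\tau_0}\tau^{-1}
|F(\sfu'_0,\tau\sfu'',x)-\bar F(\tau\sfu'')|\,dx\le\theta .
\end{equation}
\end{assumption}

We say that Assumption \ref{as2} holds \emph{up to the boundary} if (ii)
holds for all $z\in\bar\Omega$ and $r\le R_0$. By $\omega_u$ we denote
the modulus of continuity of $u$ in $\Omega$.

\begin{theorem}\label{th:int}
Let $d_*<p<d$. There are $\hat\theta,\theta\in(0,1]$, depending only on
$d,p,\delta,K_F$, such that under Assumptions \ref{as1} and \ref{as2}
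every solution $u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ of
\eqref{eq} satisfies, for all $\rho\in(0,1]$,
\begin{equation}\label{main}
\|u\|_{W^2_p(\Omega^\rho)}\le N\|\bar G\|_{L_p(\Omega)}
+N\rho^{-2}\|u\|_{L_p(\Omega)}+N\tau_0|\Omega|^{1/p}.
\end{equation}
Here $N$ depends only on $d,p,\delta,K_F,K_0,R_0,\|b\|$, and the function
$\omega_F\circ\omega_u$. If $F$ is independent of $\sfu'_0$, then $u$
need not be continuous and $N$ is independent of $u$.
\end{theorem}

For solvability we need two more assumptions.

\begin{assumption}\label{as3}
The function $H$ is continuous in $\sfu$ and Lipschitz continuous in
$\sfu''$, and $D_{\sfu''}H\in\bS_\delta$ wherever this derivative exists.
\end{assumption}

\begin{assumption}\label{as4}
We have $H(\sfu',0,x)\sign\sfu'_0\le\gb(x)|[\sfu']|+\bar G(x)$, where
$\sign0=\pm1$.
\end{assumption}

\begin{theorem}\label{th:ex}
Let $d_*\vee(d/2)<p<d$, $\bar G\in L_p(\Omega)$, $g\in C(\partial\Omega)$,
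and let $\Omega$ satisfy the exterior ball condition. There are
$\hat\theta,\theta\in(0,1]$, depending only on $d,p,\delta,K_F$, such
that under Assumptions \ref{as1}--\ref{as4} equation \eqref{eq} has a
solution $u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$ with $u=g$ on
$\partial\Omega$ and
\begin{equation}\label{sup}
|u|\le N(d,p,\delta,\|b\|,\diam\Omega)\|\bar G\|_{L_p(\Omega)}
+\sup_{\partial\Omega}|g|.
\end{equation}
\end{theorem}

In smooth domains the restriction $p>d/2$ disappears.

\begin{theorem}\label{th:glob}
Let $d_*<p<d$, $\Omega\in C^{1,1}$, $\bar G\in L_p(\Omega)$,
$g\in W^2_p(\Omega)$, and let $F$ be independent of $\sfu'_0$. There are
$\hat\theta,\theta\in(0,1]$, depending only on $d,p,\delta,K_F,\Omega$,
such that the following is true if Assumption \ref{as1} holds and
Assumption \ref{as2} holds up to the boundary.

(i) Every solution $u\in W^2_p(\Omega)$ of \eqref{eq} with the same
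trace as $g$ satisfies
$$
\|u\|_{W^2_p(\Omega)}\le N\big(\|\bar G\|_{L_p(\Omega)}
+\|g\|_{W^2_p(\Omega)}+\|u\|_{L_p(\Omega)}+\tau_0\big),
$$
where $N=N(d,p,\delta,K_F,K_0,R_0,\|b\|,\Omega)$.

(ii) If Assumptions \ref{as3} and \ref{as4} also hold, then there is such
a solution, and for it the term $\|u\|_{L_p(\Omega)}$ can be dropped.
\end{theorem}

The proofs rest on an estimate for linear operators with measurable
coefficients.

\begin{theorem}\label{th:lin}
Let $d_*<p<d$, $r\in[1,\infty]$, $1/r>1/p-2/d$, and
$L\in\cL(\delta,\|b\|)$. If $u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$
and $u\le0$ on $\partial\Omega$, then
$$
\|u_+\|_{L_r(\Omega)}\le N(d,p,r,\delta,\|b\|)
(\diam\Omega)^{2-d/p+d/r}\|(Lu)_-\|_{L_p(\Omega)}.
$$
\end{theorem}

With $r=\infty$ this says that the sharp estimate of \cite{CTW} survives
any drift in $L_d$. Our last theorem shows that the ranges of $p$ cannot
be enlarged, even by their endpoints. The condition $p>d/2$ in Theorem
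\ref{th:ex} is already needed for $\Delta u=f$.

\begin{theorem}\label{th:sharp}
(i) Let $1<p\le d_*$. There is $\delta'\in[\delta,1)$ such that the
function $P=P^+_{\delta'}\in\cF_\delta$ has the following properties for
every $\varepsilon>0$.

(a) Some $u\in C_0^\infty(B_{1/2})$ satisfies
$\sup|u|+\|P(D^2u)\|_{L_p}<\varepsilon\|D^2u\|_{L_p}$.

(b) There is $f\in C(\bar B_1)$ with $\|f\|_{L_p(B_1)}\le\varepsilon$ such
that every solution $u\in W^2_{p,\loc}(B_1)\cap C(\bar B_1)$ of
$P(D^2u)=f$ vanishing on $\partial B_1$ has $u(0)\ge1/4$.

(ii) For $p\ge d$ the assertions of Theorems
\ref{th:int}--\ref{th:glob} fail for the equations $\Delta u+b^iD_iu=0$
in a ball, with $|b|\le\gb$ and a fixed $\gb\in L_d$.
\end{theorem}

\begin{remark}
Theorems \ref{th:int} and \ref{th:ex} contain Theorems 1.1 and 1.2 of
\cite{Kr_20}. Besides the range of $p$ and the constants, the gain in
the existence theorem is that $\hat\theta,\theta$ do not depend on
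$\|b\|$ and that the ellipticity of $F$ on the set where $\bar G$ is
large is no longer assumed. Theorem \ref{th:sharp} concerns the whole
class of equations; a particular equation may admit more values of $p$.
Its part (ii) is elementary and confirms what is expected in
\cite{Kr_20}.
\end{remark}

\begin{example}
Let $d=2$, so that $d_*=2/(1+\delta^2)$, and let $\Omega\in C^{1,1}$.
Whatever $\gb\in L_2$ is, the equation $P^+_\delta(D^2u)+\gb|Du|=f$ with
zero boundary data has a solution with
$\|u\|_{W^2_p(\Omega)}\le N\|f\|_{L_p(\Omega)}$ for $2/(1+\delta^2)<p<2$.
The constant depends only on $p,\delta,\Omega$, and $\|\gb\|_{L_2}$.
\end{example}

In the proofs $N$ stands for various constants that depend only on the
parameters listed in the statement being proved. We drop the index
$\delta$ in $P^\pm_\delta$ when no confusion arises. Relations involving
derivatives of Sobolev functions hold almost everywhere.

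\mysection{Some known results}\label{sec:known}

Introduce
$$
\cR_\delta(X)=\min_{a\in\bS_\delta}|\tr(aX)|=\max\big(P^-(X),-P^+(X),0\big).
$$
This function is Lipschitz, even, and invariant under orthogonal
changes of coordinates. For $\bar F\in\cF_\delta$ we have
$\cR_\delta(X-Y)\le|\bar F(X)-\bar F(Y)|$, and the same holds for $H$
under Assumption \ref{as3}. If $\delta'<\delta$, $a\in\bS_\delta$, and
$|e|\le\delta-\delta'$, then $a+e\in\bS_{\delta'}$. Hence
\begin{equation}\label{Rprime}
\cR_{\delta'}(X)\le\big(\cR_\delta(X)-(\delta-\delta')|X|\big)_+ .
\end{equation}
If $\cR_\delta(D^2u)\le\gb|Du|+f$ with $f\ge0$, then $|Lu|\le f$ for some
$L\in\cL(\delta,\|b\|)$ with $|b|\le\gb$.

We freely use Aleksandrov's estimate, that is, Theorem \ref{th:lin} with
$p=d$ and $r=\infty$ (see Theorem 9.1 of \cite{GT}). The first two
parts of the next theorem are Theorems 9.22 and 9.20 of \cite{GT}. The
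third goes back to Lin \cite{Li_86}; see Lemma 7.8 of \cite{CC_95} or
Proposition 3.1 of \cite{ASS}.

\begin{theorem}\label{th:KS}
There are $\gamma\in(0,1/4)$ and $N$, depending only on $d,\delta$, with
the following properties.

(i) If $0\le h\in W^2_{d,\loc}(B_1)$ and $P^-(D^2h)\le0$, then
$\|h\|_{L_{4\gamma}(B_{1/2})}\le N\inf_{B_{1/2}}h$.

(ii) If $h\in W^2_{d,\loc}(B_1)$ and $P^+(D^2h)\ge0$, then
$\sup_{B_{1/2}}h\le N\|h_+\|_{L_\gamma(B_1)}$.

(iii) If $h\in C(B_1)$, $P^-(D^2h)\le0$ in the viscosity sense, and
$t>0$, then $h$ is touched from below by a paraboloid with Hessian $-tI$
at all points of $B_{1/2}$ outside a set of measure at most
$N(\sup|h|/t)^{4\gamma}$.
\end{theorem}

This $\gamma$ is fixed from now on. Next come the classical results for
convex equations; see \cite{CC_95,Sa_88,Kr_18}, and \cite{Ev_92} for
the periodic problem.

\begin{theorem}\label{th:EK}
Let $\bar F\in\cF_\delta$ and let $f$ be Lipschitz.

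(i) For any continuous boundary data the equation $\bar F(D^2v)=f$ has a
solution $v\in C^2(B_1)\cap C(\bar B_1)$. If $f=0$, then
$\|v\|_{C^{2+\alpha_0}(B_{1/4})}\le N\sup_{B_{1/2}}|v|$, where
$\alpha_0\in(0,1)$ and $N$ depend only on $d,\delta$.

(ii) The same is true in half balls for data vanishing on the flat part
of the boundary, with $v$ of class $C^2$ up to the interior of that part.

(iii) If $f$ is periodic, there are a constant $c$ and a periodic
$v\in C^2$ such that $\bar F(D^2v)=c-f$.
\end{theorem}

The following is due to Safonov \cite{Sa_10}; see also Theorem 2.5 of
\cite{Kr_20}.

\begin{theorem}\label{th:Saf}
If $L\in\cL(\delta,\|b\|)$, $u\in W^2_d(B_1)$, and $Lu=0$, then
$\osc_{B_\tau}u\le N\tau^{\alpha_1}\sup|u|$ for $\tau\in(0,1)$, where
$\alpha_1>0$ and $N$ depend only on $d,\delta,\|b\|$.
\end{theorem}

For bounded data we use Krylov's existence theorems. Part (i) below is
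Theorem 10.1.14 of \cite{Kr_18}, and part (ii) is a particular case of
Theorem 1.2 of \cite{Kr_17}.

\begin{theorem}\label{th:Kr}
Let $\gb$ and $\bar G$ be bounded and let Assumptions
\ref{as1}--\ref{as4} hold.

(i) If $\hat\theta,\theta$ are small, depending on $d,\delta,K_F$,
$\Omega$ satisfies the exterior ball condition, and
$g\in C(\partial\Omega)$, then \eqref{eq} has a solution in
$W^2_{d+1,\loc}(\Omega)\cap C(\bar\Omega)$ equal to $g$ on
$\partial\Omega$.

(ii) Suppose in addition that $\Omega\in C^{1,1}$, $g$ is smooth in
$\bR^d$, $H$ and $F$ are independent of $\sfu'$, Assumption \ref{as2}
holds up to the boundary, and $\hat\theta,\theta$ are small, depending
also on $\Omega$. Then there is such a solution in $W^2_{d+1}(\Omega)$.
\end{theorem}

Finally, here is the absorption lemma of Simon \cite{Si_97}.

\begin{lemma}\label{lem:abs}
Let $\kappa\ge0$, $\vartheta\in(0,1/2]$, $p\ge1$. There is
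$\varepsilon_1(d,\kappa,\vartheta)>0$ such that, if $h\in L_p(B_1)$ and
$$
\|h\|_{L_p(B_{\vartheta r}(x))}\le\varepsilon_1\|h\|_{L_p(B_r(x))}
+r^{-\kappa}\Lambda\quad\text{for all }B_r(x)\subset B_1,
$$
then $\|h\|_{L_p(B_{1/2})}\le N(d,\kappa,\vartheta)\Lambda$.
\end{lemma}

Proof. Let $M$ be the supremum of $r^\kappa\|h\|_{L_p(B_{r/2}(x))}$ over
$B_r(x)\subset B_1$. Covering $B_{r/2}(x)$ by $N$ balls
$B_{\vartheta r/4}(y)$ with $y\in B_{r/2}(x)$, we get
$M\le N(\varepsilon_1M+\Lambda)$. \qed

\mysection{An inequality for periodic functions}\label{sec:per}

Let $T=\bR^d/\mathbb Z^d$. The goal of this section is the following.

\begin{theorem}\label{th:per}
If $q>d_*$, $\phi\in C^2(T)$, and $c\ge0$, then
$$
c\le N(d,\delta,q)\big\|\big(P^-(cI+D^2\phi)\big)_+\big\|_{L_q(T)}.
$$
\end{theorem}

The function $Q$ below, the use of Morse inequalities and of an obstacle
problem, and in substance Lemmas \ref{lem:Q1} and \ref{lem:Q2} are found
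in \cite{CTW}. The estimate obtained there needs $q>d/2$. We need the
periodic form, which has no such restriction, and therefore give full
proofs.

The polynomials $\cK_m=\cK_m(\cdot,s)$ are orthogonal on $\{0,\dots,d\}$
with weights $\binom djs^{-j}$ (see \cite[\S9.11]{KLS} and
\cite[\S\S3.3, 3.41]{Sz}). Their zeros are simple, lie in $(0,d)$, and
interlace, and \emph{no interval $[j,j+1]$ with integer $j$ contains two
zeros of $\cK_m$}. Also $\cK_m(0)=1$ and
\begin{equation}\label{rec}
(1+s)x\cK_j=(d-j)(\cK_j-\cK_{j+1})+sj(\cK_j-\cK_{j-1}).
\end{equation}
Let $\sigma_j$ be the elementary symmetric functions and let
$\lambda^{m,s}\in\bR^d$ have $m$ entries $-s$ and $d-m$ entries $1$. Then
\begin{equation}\label{gen}
\sigma_j(\lambda^{m,s})=\binom dj\cK_m(j,s),\qquad j=0,\dots,d.
\end{equation}
We have $z_1(s)=d/(1+s)$, which gives \eqref{radial}. Simple zeros depend
continuously on $s$, and $\cK_m(1,(d-m)/m)=0$. Thus $d_*$ is continuous
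in $\delta$ and $d_*(d,1)=1$.

Fix an integer $k\in[1,d-1]$ and $p\in(k,k+1)$. Symmetric functions of
$\lambda\in\bR^d$ are applied to matrices through their eigenvalues, and
$\lambda_{[1]}\ge\dots\ge\lambda_{[d]}$ are the ordered entries. We use
standard properties of the cone
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$; see \cite{Wa_09}. It is
convex, also as a set of matrices, and is preserved by adding
nonnegative matrices. On $\bar\Gamma_k$ we have
$\lambda_{[k]}+\dots+\lambda_{[d]}\ge0$, so that
\begin{equation}\label{cone}
|\lambda_{[j]}|\le(d-1)\lambda_{[k]}\quad\text{for }j\ge k.
\end{equation}
Furthermore, $\lambda_{[k]}>0$ on $\Gamma_k$. If $\lambda\in\bar\Gamma_k$
and $\lambda_{[k]}>0$, then $\sigma_j(\lambda)>0$ for $j<k$, since
otherwise $\sigma_j=\sigma_{j+1}=0$ and $\lambda$ has fewer than $j$
nonzero entries.

For $t>0$ set
$$
S(\lambda,t)=(-1)^k\sum_{j=0}^d\frac{(-1)^j\sigma_j(\lambda)t^{p-j}}{p-j},
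\qquad Q(\lambda)=S(\lambda,\lambda_{[k]}).
$$
By \eqref{cone}, $|Q|\le N|\lambda|^{k-1}\lambda_{[k]}^{p-k+1}$. Hence
$Q$, defined as zero where $\lambda_{[k]}=0$, is continuous on
$\bar\Gamma_k$ and homogeneous of degree $p$. Since
\begin{equation}\label{St}
\partial_tS(\lambda,t)=(-1)^kt^{p-d-1}\prod_i(t-\lambda_i),
\end{equation}
for $\lambda\in\Gamma_k$ we have (with $\lambda_{[0]}=\infty$)
\begin{equation}\label{Smax}
S(\lambda,t)\le Q(\lambda)\quad\text{if }t>0,\
\lambda_{[k+1]}\le t\le\lambda_{[k-1]}.
\end{equation}
By \eqref{gen} and Lagrange's interpolation at $0,\dots,d$,
\begin{equation}\label{QK}
S(\lambda^{m,s},1)=c_p\cK_m(p,s),\qquad
c_p=\frac{d!}{|p(p-1)\cdots(p-d)|}=Q(I).
\end{equation}

\begin{lemma}\label{lem:Q1}
We have $Q<0$ on $Z:=\{\lambda\in\partial\Gamma_k:\lambda_{[k]}=1\}$.
\end{lemma}

Proof. We use induction on $k$, for all $d$ and $p$ at once. Put
$W=\prod_i(\lambda_i+d)$, which is at least $1$ on $Z$, and suppose that
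$M:=\sup_ZQ/W\ge0$. If $k=1$, then $Z$ is compact. If $k>1$, any
unbounded sequence in $Z$ has a subsequence along which the $l$ largest
entries diverge, $1\le l<k$, and the others converge to some
$\mu\in\bR^{d-l}$. Then
$\sigma_j(\lambda)/(\lambda_{[1]}\cdots\lambda_{[l]})\to\sigma_{j-l}(\mu)$.
Thus $\mu$ belongs to the set $Z$ corresponding to $(d-l,k-l)$, and by
the induction hypothesis, applied with $p-l$, the ratio $Q/W$ has a
negative limit. In both cases the maximizers of $Q/W$ form a nonempty
compact set. Take a maximizer $\lambda$ with the largest number of
entries equal to $1$.

Suppose that it has entries $x\ne y$, both different from $1$. With the
other entries fixed, $\sigma_k$ and $S(\cdot,1)-MW$ are affine functions
of $(x+y,xy)$. Through our point in this plane draw a line on which
$\sigma_k=0$. Nearby points of the line correspond to vectors in $Z$. So
$S(\cdot,1)-MW$ has a local maximum, equal to zero, on the line and
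therefore vanishes on it. One of the two rays of the line issued from
our point misses the convex set $\{(x+y)^2\le4xy\}$. Moving along this
ray we stay in $Z$, and among the maximizers, until $x$ or $y$ becomes
$1$. By compactness this must happen, which contradicts the choice of
$\lambda$.

Hence all entries different from $1$ coincide. They are negative because
$\sigma_k=0$, so that $\lambda=\lambda^{m,s}$ with $s>0$, up to a
permutation. By \eqref{gen}, $\cK_m(j)>0$ for $j<k$ and $\cK_m(k)=0$.
Therefore, $k$ is the smallest zero of $\cK_m$, and $\cK_m<0$ on
$(k,k+1)$. By \eqref{QK}, $Q(\lambda)<0$, contrary to $M\ge0$. \qed

\begin{lemma}\label{lem:Q2}
If $p>d_*$, $0\ne\lambda\in\bar\Gamma_k$, and $P^-(\lambda)=0$, then
$Q(\lambda)<0$.
\end{lemma}

Proof. Let $m\in[1,d-1]$ be the number of negative entries of $\lambda$.
Split the indices into two groups, those of the negative entries and the
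rest. Let $Y$ be the set of vectors in $\bar\Gamma_k$ having the same
sum as $\lambda$ over each group. Each of them has a negative entry, and
so its $k$th largest entry is positive by \eqref{cone}. Suppose that
$Q(\lambda)\ge0$. The set $Y\cap\{Q\ge0\}$ is compact. For $k\ge2$ this
is because $\sigma_1$ is fixed and $\sigma_2\ge0$, and for $k=1$ it
follows from Lemma \ref{lem:Q1} and homogeneity. Among the maximizers of
$Q$ on $Y$ take one, $\mu$, with the least norm. By Lemma \ref{lem:Q1},
$\mu\in\Gamma_k$.

Suppose that $\mu_i\ne\mu_j$ for some $i,j$ in one group. Put
$t=\mu_{[k]}$ and $\mu(\tau)=\mu+\tau(e_i-e_j)$. At most one of
$\mu_i,\mu_j$ equals $t$, so that \eqref{Smax} applies to $\mu(\tau)$ for
small $|\tau|$:
$$
S(\mu(\tau),t)\le Q(\mu(\tau))\le Q(\mu)=S(\mu,t).
$$
The left-hand side has the form $c_0+c_1(\mu_i+\tau)(\mu_j-\tau)$ and has
a local maximum at $\tau=0$. Thus $c_1=0$ and these $\mu(\tau)$ are
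maximizers. Some of them have smaller norm than $\mu$, a contradiction.

So $\mu$ is constant on each group and is, up to a permutation, a
positive multiple of $\lambda^{m,s}$ with $s=\delta^2(d-m)/m$. By
\eqref{gen} and \eqref{QK}, $\cK_m(j)>0$ for $j\le k$ and
$\cK_m(p)\ge0$. Then $\cK_m$ has no zeros in $[0,p)$, and
$d_*\ge z_m(s)\ge p$. This contradiction proves the lemma. \qed

\begin{lemma}\label{lem:morse}
If $\psi\in W^2_\infty(T)$ and $I+D^2\psi\in\bar\Gamma_k$, then
$\int_TQ(I+D^2\psi)\,dx\ge c_p$.
\end{lemma}

Proof. After mollifying $\psi$ and multiplying it by $1-\varepsilon$ we
may assume that $\psi$ is smooth and $A:=I+D^2\psi\in\Gamma_k$. Take
$t_0\in(0,1)$ smaller than the minimum of the $k$th largest eigenvalue
of $A$. Put $J(Y)=(-1)^k\det Y$ if $Y$ has at least $k$ negative
eigenvalues, and $J(Y)=0$ otherwise. By \eqref{St},
$$
Q(A)=S(A,t_0)+\int_{t_0}^\infty t^{p-d-1}J(tI-A)\,dt,
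$$
and the same holds with $I$ in place of $A$. Since
$\int_T\sigma_j(A)\,dx=\sigma_j(I)$, it suffices to prove that for
$t\ne1$
\begin{equation}\label{J}
\int_TJ(tI-A)\,dx\ge J\big((t-1)I\big).
\end{equation}

Let $U=(t-1)|x|^2/2-\psi$. By Sard's theorem, for almost every $y$ the
function $U-y\cdot x$ has finitely many critical points in $\bR^d$, all
nondegenerate. Let $c_j(y)$ of them have index $j$. The area formula for
$DU:T\to\bR^d/(t-1)\mathbb Z^d$ shows that the left-hand side of
\eqref{J} equals $|t-1|^d$ times the average over $y$ of
$$
n(y)=\sum_{j\ge k}(-1)^{j-k}c_j(y).
$$
If $t>1$, the function $U-y\cdot x$ tends to $+\infty$ at infinity. The
Morse inequalities \cite[\S5]{Mi} then give
$\sum_{j\le i}(-1)^{i-j}c_j\ge(-1)^i$, with equality for $i=d$. The cases
$i=k-1$ and $i=d$ yield $n\ge0$. If $t<1$, the inequality with $i=d-k$
for the opposite function yields $n\ge(-1)^{d-k}$. In both cases we get
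\eqref{J}. \qed

\medskip
{\bf Proof of Theorem \ref{th:per}}. We may assume that $c=1$. Take a
noninteger $p\in(d_*,q\wedge d)$, let $k$ be its integer part, and put
$\cC=\{X\in\bar\Gamma_k:P^-(X)\ge0\}$. By Lemmas \ref{lem:Q1} and
\ref{lem:Q2} and compactness,
\begin{equation}\label{QP}
Q\le0\quad\text{on }\partial\cC,\qquad Q\le N(P^-)^p\quad\text{on }\cC .
\end{equation}
The closed convex cone $\cC$ is preserved by adding nonnegative matrices
and lies in $\{\tr X\ge0\}$. Hence it is defined by countably many
inequalities $\tr(aX)\ge0$ with positive definite $a$, including $a=I$.

Consider all $w\in C(T)$ such that $w\le\phi$ and
$a^{ij}D_{ij}w+\tr a\ge0$ in the sense of distributions for all these
$a$. After a linear change of variables each of these conditions says
that $w+|x|^2/2$ is subharmonic. The family contains the constant
$\min\phi$. Let $\psi$ be its supremum. Together with $w$ the family
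contains $w(\cdot+h)-C|h|$ and
$\frac12(w(\cdot+h)+w(\cdot-h))-C|h|^2$, where $C$ depends only on
$\phi$. So $\psi$ is Lipschitz, belongs to the family, and is
semiconcave. As $\Delta\psi\ge-d$, we get $\psi\in W^2_\infty(T)$ and
$I+D^2\psi\in\cC$.

Suppose that $\psi$ is twice differentiable at $x_0$, with Taylor
polynomial $\pi$, that $\psi(x_0)<\phi(x_0)$, and that $I+D^2\psi(x_0)$
is interior to $\cC$. For small $\varepsilon$ and then small $r$,
replacing $\psi$ in $B_r(x_0)$ by its maximum with
$\pi+\varepsilon(r^2/2-|x-x_0|^2)$ gives a member of the family that is
larger at $x_0$. This is impossible. Thus $I+D^2\psi\in\partial\cC$
almost everywhere on $\{\psi<\phi\}$. On $\{\psi=\phi\}$ we have
$D^2\psi=D^2\phi$ almost everywhere. Lemma \ref{lem:morse} and \eqref{QP}
give $c_p\le N\int_T(P^-(I+D^2\phi))_+^p\,dx$, and H\"older's inequality
finishes the proof. \qed

\mysection{Equations with small drift}\label{sec:small}

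When $q\le d/2$, the $L_q$-norm of the free term does not control the
maximum of a solution. We use a barrier that is small only in an
integral sense.

\begin{lemma}\label{lem:bar}
Let $d_*<q<d$ and $0\le f\in C(\bar B_1)$. There is
$\varphi\in C^2(\bar B_4)$ such that
$$
\varphi\ge0,\quad P^+(D^2\varphi)\le-fI_{B_1}\quad\text{in }B_4,\qquad
\|\varphi\|_{L_{4\gamma}(B_4)}\le N(d,\delta,q)\|f\|_{L_q(B_1)}.
$$
\end{lemma}

Proof. Take a smooth function $\tilde f\ge fI_{B_1}$, $4$-periodic in each
variable, whose $L_q$-norm over a period is at most $2\|f\|_{L_q(B_1)}$.
By Theorem \ref{th:EK} (iii) there are $c$ and a periodic $\chi$ with
$$
P^+(D^2\chi)=c-\tilde f,\qquad\min\chi=0 .
$$
Looking at a minimum point we see that $c\ge0$. Also
$$
P^-\big((c\delta/d)I-D^2\chi\big)\le c-P^+(D^2\chi)=\tilde f,
$$
so that $c\le N\|f\|_{L_q(B_1)}$ by Theorem \ref{th:per}. Put
$R=20\sqrt d$ and $\varphi=\chi+c(R^2-|x|^2)/(2d\delta)$. In $B_R$ we have
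$\varphi\ge0$ and $P^+(D^2\varphi)\le-\tilde f$. Since
$\inf_{B_{R/2}}\varphi\le Nc$, Theorem \ref{th:KS} (i) gives
$\|\varphi\|_{L_{4\gamma}(B_8)}\le Nc$. \qed

\begin{lemma}\label{lem:Lin}
Let $d_*<q<d$. With $N=N(d,\delta,q)$ the following holds.

(i) If $w\in W^2_{q,\loc}(B_1)$, then
$$
\|D^2w\|_{L_\gamma(B_{1/4})}\le N\|\cR_\delta(D^2w)\|_{L_q(B_1)}
+N\|w\|_{L_\gamma(B_1)}.
$$

(ii) If $w\in W^2_{d,\loc}(B_1)\cap C(\bar B_1)$ vanishes on
$\partial B_1$ and $\cR_\delta(D^2w)\le f\in C(\bar B_1)$, then
$\|w\|_{L_\gamma(B_1)}\le N\|f\|_{L_q(B_1)}$.
\end{lemma}

Proof. In (i) we may assume that $w$ is smooth in $\bar B_1$, and we put
$f=\cR_\delta(D^2w)$. In both cases take $\varphi$ from Lemma
\ref{lem:bar}. Then
$$
P^-\big(D^2(\varphi\pm w)\big)\le P^+(D^2\varphi)+P^-(\pm D^2w)\le0
\quad\text{in }B_1 .
$$
In case (ii) the maximum principle gives $|w|\le\varphi$, and we are done.

In case (i), Theorem \ref{th:KS} (ii) gives $\varphi\pm w\ge-M$ in
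$B_{1/2}$, where $M=N\|w\|_{L_\gamma(B_1)}$. By homogeneity let
$M+\|f\|_{L_q(B_1)}=1$. Each of the functions $h=\varphi+M\pm w$ is a
supersolution in $B_{1/2}$ with $0\le h\le2(\varphi+M)$. Hence the set
where $h\ge\sqrt t$ has measure at most $Nt^{-2\gamma}$. Apply Theorem
\ref{th:KS} (iii) to the supersolution $h\wedge\sqrt t$. We find that
$D^2h\ge-tI$ in $B_{1/4}$ outside a set of measure $Nt^{-2\gamma}$. At
such points $|D^2h|\le Nt$, because $P^-(D^2h)\le0$. Thus
$\|D^2h\|_{L_\gamma(B_{1/4})}\le N$, and it remains to subtract one of the
two functions $h$ from the other. \qed

\medskip
With this lemma at hand we can follow the sharp function method of
\cite{Kr_18,Kr_20}.

\begin{lemma}\label{lem:osc}
Let $d_*<q<d$, $\bar F\in\cF_\delta$, $u\in W^2_q(B_R)$, and
$U=|D^2u|^\gamma$. If $B\subset B_{R/4}$ is a ball of radius $R/\nu$, then
with $N=N(d,\delta,q)$
\begin{multline*}
\Big(\dashint_B\dashint_B|U(x)-U(y)|\,dxdy\Big)^{1/\gamma}\\
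\le N\nu^{d/\gamma}\Big(\dashint_{B_R}|\bar F(D^2u)|^q\,dx\Big)^{1/q}
+N\nu^{-\alpha_0}\Big(\dashint_{B_R}|D^2u|^q\,dx\Big)^{1/q}.
\end{multline*}
\end{lemma}

Proof. We may assume that $R=1$, that $u$ is smooth, and, after
subtracting an affine function, that
$\|u\|_{L_q(B_1)}\le N\|D^2u\|_{L_q(B_1)}$. Solve $\bar F(D^2v)=0$ in
$B_1$ with $v=u$ on $\partial B_1$, and put $w=u-v$. Then
$\cR_\delta(D^2w)\le|\bar F(D^2u)|$. By Lemma \ref{lem:Lin},
$$
\|w\|_{L_\gamma(B_1)}+\|D^2w\|_{L_\gamma(B_{1/4})}
\le N\|\bar F(D^2u)\|_{L_q(B_1)}.
$$
In particular, $\|v\|_{L_\gamma(B_1)}\le N\|D^2u\|_{L_q(B_1)}$. By
Theorems \ref{th:KS} (ii) and \ref{th:EK} the same quantity bounds the
$C^{\alpha_0}(B_{1/4})$-norm of $|D^2v|$. It remains to use that
$$
|U(x)-U(y)|\le|D^2w(x)|^\gamma+|D^2w(y)|^\gamma
+\big||D^2v(x)|-|D^2v(y)|\big|^\gamma.\qed
$$

Fix $p\in(d_*,d)$ and $K\ge1$, and put $\bar p=pd/(d-p)$. Only the
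following property of solutions of \eqref{eq} matters for the estimates.

\begin{definition}\label{def}
Let $\mu\in(0,1]$, $f\ge0$, and let $B'$ be a ball. We write
$u\in\cS(\mu,\gb,f)$ in $B'$ if $u\in W^2_p(B')$ and for every ball
$B\subset B'$ there are $\bar F\in\cF_\delta$ and a measurable
$\eta:B\to[0,K]$ such that
\begin{equation}\label{S}
|\bar F(D^2u)|\le\eta|D^2u|+\gb|Du|+f\quad\text{in }B,\qquad
\dashint_B\eta\,dx\le\mu .
\end{equation}
\end{definition}

This property is preserved by adding constants to $u$ and by the change
$u\to r^{-2}u(x_0+r\,\cdot)$, which does not alter the $L_d$-norm of the
drift. If $u_n\to u$ in $W^2_p(B')$, then $u_n\in\cS(\mu,\gb,f_n)$ with
$$
f_n=f+N|D^2(u-u_n)|+\gb|D(u-u_n)|,
$$
and $f_n\to f$ in $L_p$. So in the estimates we may take $u$ smooth.
We also use that
\begin{equation}\label{interp}
\|u\|_{L_p(B_1)}+\|Du\|_{L_{\bar p}(B_1)}\le N\|D^2u\|_{L_p(B_1)}
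+N\|u\|_{L_\gamma(B_1)}.
\end{equation}
This follows from the Sobolev--Poincar\'e inequality, since all
quasinorms on affine functions are equivalent. Below $\bM$ is the
Hardy--Littlewood maximal operator.

\begin{theorem}\label{th:small}
There are $\mu_0>0$ and $N$, depending only on $d,p,\delta,K$, such that,
if $u\in\cS(\mu_0,\gb,f)$ in $B_1$ and $\|\gb\|_{L_d(B_1)}\le\mu_0$, then
$$
\|u\|_{W^2_p(B_{1/2})}\le N\|f\|_{L_p(B_1)}+N\|u\|_{L_\gamma(B_1)}.
$$
\end{theorem}

Proof. Fix $q,s$ with $d_*<q<s<p$, and put $\sigma=1/q-1/s$ and
$h=\gb|Du|+f$. For a ball $B\subset B_1$ and the corresponding $\bar F$,
\begin{equation}\label{Fq}
\Big(\dashint_B|\bar F(D^2u)|^q\,dx\Big)^{1/q}\le
N\mu_0^\sigma\Big(\dashint_B|D^2u|^s\,dx\Big)^{1/s}
+\Big(\dashint_Bh^s\,dx\Big)^{1/s}.
\end{equation}
Take $\nu\ge64$ and cover $B_{1/2}$ by nonoverlapping cubes $C$ of
diameter $1/(4\nu)$ that meet it. On each $C$ let $U^\sharp$ be the
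dyadic sharp function of $U=|D^2u|^\gamma$ relative to $C$. A subcube of
diameter $r$ containing $x$ lies in $\bar B_r(x)$, and
$B_{\nu r}(x)\subset B_1$. So Lemma \ref{lem:osc} and \eqref{Fq} give
\begin{equation}\label{sharpfn}
(U^\sharp)^{1/\gamma}\le N\nu^{d/\gamma}\big(\bM(h^sI_{B_1})\big)^{1/s}
+N(\nu^{d/\gamma}\mu_0^\sigma+\nu^{-\alpha_0})
\big(\bM(|D^2u|^sI_{B_1})\big)^{1/s}.
\end{equation}
By the Fefferman--Stein theorem,
$$
\int_C|D^2u|^p\,dx\le N\int_C(U^\sharp)^{p/\gamma}\,dx
+N|C|\Big(\dashint_CU\,dx\Big)^{p/\gamma}.
$$
We estimate the last term by Lemma \ref{lem:Lin} (i) and \eqref{Fq} in a
ball of radius $1/4$ centered in $C$, using that
$\cR_\delta(D^2u)\le|\bar F(D^2u)|$. Then we sum over $C$ and apply the
maximal function theorem. With the norms on the right taken over $B_1$,
the result is
$$
\|D^2u\|_{L_p(B_{1/2})}\le\big(N\nu^{-\alpha_0}+N_\nu\mu_0^\sigma\big)\|D^2u\|_{L_p}
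+N_\nu\big(\|h\|_{L_p}+\|u\|_{L_\gamma}\big),
$$
where only $N_\nu$ depends on $\nu$. By \eqref{interp},
$\|h\|_{L_p}\le\|f\|_{L_p}+N\mu_0(\|D^2u\|_{L_p}+\|u\|_{L_\gamma})$.
Choosing first $\nu$ and then $\mu_0$, we make the total coefficient of
$\|D^2u\|_{L_p}$ as small as we please. After scaling, the same estimate
holds in every ball contained in $B_1$. Lemma \ref{lem:abs} with
$\kappa=2+d/\gamma-d/p$ and \eqref{interp} finish the proof. \qed

\begin{remark}\label{rem:bar}
Apply this theorem, with $p=q$, $\bar F=P^+$, and $\eta=\gb=0$, to the
function $\chi$ from the proof of Lemma \ref{lem:bar} in $B_8$. We see
that the barrier also satisfies
$\|\varphi\|_{W^2_q(B_4)}\le N(d,\delta,q)\|f\|_{L_q(B_1)}$.
\end{remark}

\mysection{Proof of Theorem \protect\ref{th:lin}}\label{sec:lin}

We may assume that $\Omega\subset B_1$ and $b=0$ outside $B_1$. Suppose
first that $a$ is smooth and $b$ is bounded. Let $\cG f$ be the solution
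of $Lv=-f$ in $B_4$ with zero boundary data. The operator $\cG$ is
positive and is bounded from $L_s$ to $W^2_s$ for all $s\in(1,\infty)$.
Primes will denote conjugate exponents. Fix a bounded $\psi\ge0$ with
$\|\psi\|_{L_{r'}(B_4)}\le1$, and define $\gm\ge0$ by
$$
\int\psi\,\cG f\,dx=\int\gm f\,dx .
$$
We set $\psi=\gm=0$ outside $B_4$. The function $\gm$ belongs to $L_s$
for every finite $s$, and our aim is to estimate it in $L_{p'}(B_1)$. If
$0\le\varphi\in C^2(\bar B_4)$, then $\cG(-L\varphi)\le\varphi$, so that
\begin{equation}\label{test}
\int(-L\varphi)\gm\,dx\le\int\psi\varphi\,dx\le\|\varphi\|_{L_r(B_4)}.
\end{equation}
Put $\beta=d/p$ and $\kappa=2-\beta+d/r$. By \eqref{radial} and our
assumptions,
$$
1<\beta<1+(d-1)\delta^2,\qquad\kappa>0 .
$$

\begin{lemma}\label{lem:morrey}
For $x_0\in B_1$ and $\rho>0$ we have
$\int_{B_\rho(x_0)}|b|\gm\,dx\le N\rho^{\beta-1}$.
\end{lemma}

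Proof. For $j\ge0$ put $\rho_j=2^{3-j}$, $V_j=B_{\rho_j}(x_0)$,
$A_j=V_j\setminus V_{j+1}$, and
$$
\varepsilon_j=\|b\|_{L_d(A_j)},\qquad
y_j=\int_{A_j}\big(\rho_j^{-\beta}+\rho_j^{1-\beta}|b|\big)\gm\,dx .
$$
By Aleksandrov's estimate $\int(1+|b|)\gm\,dx\le N$. This bounds
$y_0,y_1,y_2$ and proves the lemma for $\rho\ge1$.

We claim that, if $j\ge3$ and $h\ge0$ is bounded and vanishes outside
$V_j$, then
\begin{equation}\label{locA}
\rho_j^{1-\beta}\int h\gm\,dx\le N\|h\|_{L_d}(\rho_j^\kappa+y_{j-1}).
\end{equation}
Let $\|h\|_{L_d}>0$, and let $Lw=-h$ in $V_{j-1}$ with zero boundary
data. By Aleksandrov's estimate $w<M:=N\rho_j\|h\|_{L_d}$. Take
$\zeta\in C_0^\infty(V_{j-1})$ with $0\le\zeta\le1$, $\zeta=1$ on $V_j$,
and $|L\zeta|\le N(\rho_j^{-2}+\rho_j^{-1}|b|)I_{A_{j-1}}$. Put
$z=\cG h-M\zeta-M\cG|L\zeta|$. Then $Lz\ge-h$, so that a positive maximum
of $z$ over $\bar B_4$ would be attained in $\bar V_j$. However, the
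function $z_1=z+M\zeta-w$ satisfies $Lz_1\ge0$ in $V_{j-1}$, equals $z$
on $\partial V_{j-1}$, and is strictly larger than $z$ on $\bar V_j$.
Hence $z\le0$. Multiplying this by $\psi$ and integrating, we obtain
\eqref{locA}, because $\int_{V_{j-1}}\psi\,dx\le N\rho_j^{d/r}$.

Next, let $\xi$ be a smooth nondecreasing function that vanishes near
zero, with $0\le\xi\le1$. With $t=|x-x_0|$ put
$$
\varphi(x)=\int_t^8\xi(\tau)\tau^{1-\beta}\,d\tau .
$$
The matrix $D^2\varphi$ has the eigenvalue $-\xi t^{-\beta}$ of
multiplicity $d-1$, and its last eigenvalue is at most
$(\beta-1)\xi t^{-\beta}$. Thus
$$
-L\varphi\ge c\,\xi t^{-\beta}-|b|\xi t^{1-\beta},\qquad
c=(d-1)\delta-(\beta-1)/\delta>0 .
$$
Also $\|\varphi\|_{L_r(B_4)}\le N$, since $\kappa>0$. Use \eqref{test} and
let $\xi$ increase to the indicator of $(\rho_{J+1},\infty)$. For
$Y_J=y_0+\dots+y_J$ we get
$$
Y_J\le N+N\sum_{j\le J}\rho_j^{1-\beta}\int_{A_j}|b|\gm\,dx
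\le N+N\sum_{j=3}^J\varepsilon_jy_{j-1},
$$
where the second inequality follows from \eqref{locA} with
$h=|b|I_{A_j}$. Since $N\varepsilon_j\le1/2+N_1\varepsilon_j^d$, this
implies
$$
Y_J\le N+N\sum_{j=3}^J\varepsilon_j^dY_{j-1}.
$$
As $\sum_j\varepsilon_j^d\le\|b\|^d$, the discrete Gronwall inequality
gives $Y_J\le N$ for all $J$. Now \eqref{locA} with $h=|b|I_{V_j}$ proves
the lemma. \qed

\medskip
Take $0\le f\in C(\bar B_1)$ and the barrier $\varphi$ from Lemma
\ref{lem:bar} with $q=p$. By \eqref{test}, Remark \ref{rem:bar}, and the
embedding theorem,
\begin{equation}\label{dual}
\int_{B_1}f\gm\,dx\le N_0\|f\|_{L_p(B_1)}+\int|b|\,|D\varphi|\gm\,dx,
\end{equation}
where $N_0=N_0(d,p,r,\delta)$. Let $\mathcal I$ be the convolution with
$|x|^{1-d}$ and let $\omega=|b|\gm$. In $B_1$ we have
$|D\varphi|\le N\mathcal I\big((|D^2\varphi|+|D\varphi|)I_{B_1}\big)$.
Hence the last term in \eqref{dual} is at most
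$N\|f\|_{L_p(B_1)}\|\mathcal I\omega\|_{L_{p'}(B_1)}$. We estimate the
potential by Hedberg's method \cite{He_72}. By Lemma \ref{lem:morrey},
for $x\in B_1$ and all $\rho>0$,
$$
\mathcal I\omega(x)\le N\rho\,\bM\omega(x)+N\rho^{\beta-d}.
$$
Minimizing over $\rho$ gives $\mathcal I\omega\le N(\bM\omega)^\vartheta$
with $\vartheta=(d-\beta)/(d+1-\beta)<1$. The exponent $s=\vartheta p'$
satisfies $1/s=1/p'+1/d<1$. Therefore,
$$
\|\mathcal I\omega\|_{L_{p'}(B_1)}\le N\|\omega\|_{L_s}^\vartheta
\le N\|\gm\|_{L_{p'}(B_1)}^\vartheta .
$$
Since $f$ is arbitrary,
$\|\gm\|_{L_{p'}(B_1)}\le N+N\|\gm\|_{L_{p'}(B_1)}^\vartheta$, and so
$\|\gm\|_{L_{p'}(B_1)}\le N$. Since $\psi$ is arbitrary,
$\|\cG f\|_{L_r(B_4)}\le N\|f\|_{L_p}$ for all $f$ vanishing outside
$B_1$.

If $\Omega'$ is open and $u$ is smooth near $\bar\Omega'\subset\Omega$,
the maximum principle gives
$u\le\sup_{\partial\Omega'}u_++\cG(I_{\Omega'}(Lu)_-)$ in $\Omega'$.
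Hence
$$
\|u_+\|_{L_r(\Omega')}\le N\sup_{\partial\Omega'}u_+
+N\|(Lu)_-\|_{L_p(\Omega')}.
$$
By mollifying $a$ and truncating $b$ we extend this to all
$L\in\cL(\delta,\|b\|)$. By mollifying $u$ we extend it to
$u\in W^2_{p,\loc}(\Omega)\cap C(\bar\Omega)$, since convergence in
$W^2_{p,\loc}$ implies convergence of $b^iD_iu$ in $L_{p,\loc}$. Letting
$\Omega'\uparrow\Omega$ proves the theorem. \qed

\begin{remark}\label{rem:univ}
Let $\Omega\subset B_1$, $d_*<p_1<p$, and $1/t=1/p_1-1/p+1/d$, so that
$1<t<d$. For $r=1$ we have proved that $\|\gm\|_{L_{p_1'}(B_1)}\le N$.
Thus the last term in \eqref{dual} is at most
$N\|b\|_{L_t(B_1)}\|f\|_{L_p(B_1)}$. The same approximations then give,
for $u$ as in Theorem \ref{th:lin},
$$
\|u_+\|_{L_1(\Omega)}\le\big(N_0+N\|b\|_{L_t(B_1)}\big)\|(Lu)_-\|_{L_p(\Omega)},
$$
where $N_0=N_0(d,p,\delta)$ is independent of $\|b\|$ and
$N=N(d,p,p_1,\delta,\|b\|)$.
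\end{remark}

\mysection{Proof of Theorem \protect\ref{th:int}}\label{sec:int}

The drift can be large only at a bounded number of scales around each
point. At the other scales we prove decay of
$$
E(B)=\inf_{c\in\bR}\dashint_B|u-c|\,dx
$$
by comparison with a convex equation, in the spirit of \cite{Ca_89}. We
keep $p$ and $K$ from Section \ref{sec:small} and fix
$\alpha=\alpha(d,p)$ with $(2-d/p)_+<\alpha<1$.

\begin{lemma}\label{lem:decay}
There are $\tau\in(0,1/12)$, $\mu_1\in(0,\mu_0]$, and $N$, depending only
on $d,p,\delta,K$, and $\varepsilon\in(0,1)$, depending also on $\|b\|$,
such that, if $u\in\cS(\mu_1,\gb,f)$ in $B_1$ and
$\|\gb\|_{L_d(B_1\setminus B_\varepsilon)}\le\varepsilon$, then
$$
E(B_\tau)\le\tau^\alpha E(B_1)+N\|f\|_{L_p(B_1)}.
$$
\end{lemma}

Proof. In this proof the constants $N_0$ depend only on $d,p,\delta,K$.
We may assume that $u$ is smooth and $E(B_1)=\dashint_{B_1}|u|\,dx$. Put
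$\Lambda=E(B_1)+\|f\|_{L_p(B_1)}$ and $h=\gb|Du|+f$. Choose
$\delta'<\delta$ and $p_1,s$ so that
$$
d_*(d,\delta')<p_1<s<p,\qquad 1/p_1-1/s=1/s-1/p=:\sigma,
$$
and let $1/t=\sigma+1/d$. We require that
$\sqrt{\mu_1}\le\delta-\delta'$ and $\varepsilon\le\mu_0\wedge(1/8)$.
Averaging \eqref{S} over balls shrinking to a Lebesgue point gives
$\cR_\delta(D^2u)\le\mu_1|D^2u|+h$. By \eqref{Rprime},
\begin{equation}\label{ell}
\cR_{\delta'}(D^2u)\le h .
\end{equation}

Theorem \ref{th:small}, applied in balls of radius $1/8$, shows that the
$W^2_p$-norm of $u$ over $B_{3/4}\setminus B_{1/4}$ is at most
$N_0\Lambda$. Let $\bar F$ and $\eta$ correspond to $B_1$. Take a smooth
radial $\zeta$ with $0\le\zeta\le1$, equal to $0$ in $B_{1/3}$ and to $1$
outside $B_{1/2}$, and solve
$$
\bar F(D^2v)=\zeta\bar F(D^2u)\quad\text{in }B_{3/4},\qquad
v=u\quad\text{on }\partial B_{3/4}.
$$
We have
$\cR_\delta(D^2(v-\zeta u))\le|\zeta\bar F(D^2u)-\bar F(D^2(\zeta u))|$,
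and the $L_p(B_{3/4})$-norm of the right-hand side is at most
$N_0\Lambda$. By Lemma \ref{lem:Lin} (ii),
$\|v\|_{L_\gamma(B_{3/4})}\le N_0\Lambda$. Theorem \ref{th:small} with
$\eta=\gb=0$ and Theorems \ref{th:KS} (ii) and \ref{th:EK} now give
\begin{equation}\label{v}
\|v\|_{W^2_p(B_{1/2})}+\sup_{B_{1/12}}|Dv|\le N_0\Lambda .
\end{equation}

Let $z=u-v$. Then $\cR_\delta(D^2z)\le(1-\zeta)|\bar F(D^2u)|$, which
vanishes outside $B_{1/2}$. Where $\eta\le\sqrt{\mu_1}$, \eqref{S} and
\eqref{Rprime} give $\cR_{\delta'}(D^2z)\le h+\sqrt{\mu_1}|D^2v|$. Where
$\eta>\sqrt{\mu_1}$, \eqref{ell} gives
$\cR_{\delta'}(D^2z)\le h+N_0|D^2v|$. So in $B_{3/4}$ we have
$\cR_{\delta'}(D^2z)\le\gb|Dz|+\tilde f$ with
$$
\tilde f=I_{B_{1/2}}\Big(f+\gb|Dv|
+\big(\sqrt{\mu_1}+N_0I_{\eta>\sqrt{\mu_1}}\big)|D^2v|\Big).
$$
The set $\{\eta>\sqrt{\mu_1}\}$ has measure at most $N_0\sqrt{\mu_1}$. By
H\"older's inequality and \eqref{v},
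$$
\|\tilde f\|_{L_s}\le N_0\|f\|_{L_p(B_1)}
+N_0\big(\|\gb\|_{L_t(B_1)}+\mu_1^{\sigma/2}\big)\Lambda,
$$
and
$\|\gb\|_{L_t(B_1)}\le N_0(\varepsilon+\|b\|\varepsilon^{d\sigma})$.
Apply Remark \ref{rem:univ} to $\pm z$, with $\delta',s$ in place of
$\delta,p$. Given $\mu_1$, we can take $\varepsilon$ so small that the
constant there is at most $N_0+1$ and
$\|\gb\|_{L_t(B_1)}\le\mu_1^{\sigma/2}$. Then
$\|z\|_{L_1(B_{3/4})}\le N_0\|\tilde f\|_{L_s}$, and with \eqref{v} we get
$$
E(B_\tau)\le N_0\big(\tau+\tau^{-d}\mu_1^{\sigma/2}\big)\Lambda
+N_0\tau^{-d}\|f\|_{L_p(B_1)}.
$$
Choose $\tau$ and then $\mu_1$ so that the coefficient of $\Lambda$ is at
most $\tau^\alpha$. This determines $\varepsilon$ and proves the lemma.
\qed

\begin{theorem}\label{th:large}
If $u\in\cS(\mu_1,\gb,f)$ in $B_1$, then with $N=N(d,p,\delta,K,\|b\|)$
$$
\|u\|_{W^2_p(B_{1/2})}\le N\Lambda,\qquad
\Lambda:=\|f\|_{L_p(B_1)}+\|u\|_{L_1(B_1)}.
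$$
\end{theorem}

Proof. Take $x\in B_{1/2}$ and put $r_j=\tau^j/2$ and
$e_j=r_j^{d/p-2}E(B_{r_j}(x))$. Call $j$ bad if the $L_d$-norm of $\gb$
over $B_{r_j}(x)\setminus B_{\varepsilon r_j}(x)$ exceeds $\varepsilon$.
These annuli have bounded overlap, so that there are at most $N$ bad
indices. For them $e_{j+1}\le Ne_j$. For the other indices Lemma
\ref{lem:decay} gives
$e_{j+1}\le\tau^{\alpha+d/p-2}e_j+N\|f\|_{L_p(B_1)}$, and
$\alpha+d/p-2>0$. It follows that
\begin{equation}\label{camp}
E(B_r(x))\le Nr^{2-d/p}\Lambda,\qquad x\in B_{1/2},\quad r\le1/2 .
\end{equation}

Let $M=\bM(|D^2u|I_{B_1})$. For almost every $x\in B_{1/2}$ and all
$r\le1/2$, the vector $Du(x)$ differs by at most $NrM(x)$ from the average
of $Du$ against a smooth bump supported in $B_r(x)$. Integration by parts
bounds that average by $Nr^{-1}E(B_r(x))$. Thus
$|Du|\le NrM+Nr^{1-d/p}\Lambda$, and minimizing over $r$ gives
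$$
|Du|\le NM^{1-p/d}\Lambda^{p/d}+N\Lambda\quad\text{in }B_{1/2}.
$$
Since $\bar p(1-p/d)=p$,
$$
\big\|\gb|Du|\big\|_{L_p(B_{1/2})}\le\|b\|\,\|Du\|_{L_{\bar p}(B_{1/2})}
\le N\|D^2u\|_{L_p(B_1)}^{1-p/d}\Lambda^{p/d}+N\Lambda .
$$
Now $u\in\cS(\mu_0,0,f+\gb|Du|)$. By Theorem \ref{th:small} in $B_{1/2}$
and Young's inequality, for any $\varepsilon_1>0$,
\begin{equation}\label{last}
\|D^2u\|_{L_p(B_{1/4})}\le\varepsilon_1\|D^2u\|_{L_p(B_1)}
+N(\varepsilon_1)\Lambda .
\end{equation}
Scaling, Lemma \ref{lem:abs} with $\kappa=2+d-d/p$, and \eqref{interp}
finish the proof. \qed

\medskip
{\bf Proof of Theorem \ref{th:int}}. Put $K_1=K_F+\sqrt d/\delta$ and
$K=K_1+2$. For $B=B_r(z)\subset\Omega$ with $r\le R_0$, take $\bar F$
corresponding to $\sfu'_0=u(z)$ and set
$$
\eta_0(x)=\sup_{|X|>\tau_0}|X|^{-1}|F(u(z),X,x)-\bar F(X)|\le K_1 .
$$
If the unit sphere of $\bS$ has an $\varepsilon$-net with
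$n(\varepsilon)$ points, then by \eqref{bmo}
$\dashint_B\eta_0\,dx\le K_1\varepsilon+n(\varepsilon)\theta$ (cf.\ Lemma
3.1 of \cite{Kr_20}). Choose $\theta$ and $\hat\theta$ so that
$\dashint_B\eta_0\,dx\le\mu_1/3$ and $\hat\theta\le\mu_1/3$. Choose
$R_1\le R_0$ so that $\omega_F(\omega_u(R_1))\le\mu_1/3$; if $F$ is
independent of $\sfu'_0$, take $R_1=R_0$. For $r\le R_1$ equation
\eqref{eq} implies \eqref{S} with $\mu=\mu_1$ and
$$
\eta=\eta_0+2\mu_1/3,\qquad f=\bar G+K_0|u|+K_1\tau_0 .
$$
So for $r=(\rho\wedge R_1)/2$ and $z\in\Omega^\rho$, Theorem
\ref{th:large} gives after scaling
$$
\|u\|_{W^2_p(B_{r/2}(z))}\le N\|f\|_{L_p(B_r(z))}+Nr^{-2}\|u\|_{L_p(B_r(z))}.
$$
Cover $\Omega^\rho$ by such balls $B_{r/2}(z)$, with bounded overlap of
the doubled balls, and sum the $p$th powers. This yields \eqref{main}.
\qed

\mysection{Proof of Theorem \protect\ref{th:glob} (i)}

Let $\Pi=\{x^d>0\}$. Call a ball \emph{standard} if it does not meet
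$\partial\Pi$ or has its center on $\partial\Pi$. Write $B/4$ for the
ball concentric with $B$ of one fourth the radius. Every $B_R(x)$
contains a standard ball $B$ such that
\begin{equation}\label{geom}
B_{R/64}(x)\subset B/4 .
\end{equation}
Indeed, take $B=B_{R/16}(x)$ if $|x^d|\ge R/16$. Otherwise take
$B=B_{R/2}(x')$, where $x'$ is the projection of $x$ on $\partial\Pi$.
In this section ``odd'' and ``even'' refer to the variable $x^d$.

\begin{lemma}\label{lem:half}
Theorem \ref{th:large} remains true, with a smaller
$\mu_1(d,p,\delta,K)$, if $u\in W^2_p(B_1)$ is odd, $\gb$ and $f$ are
even, and \eqref{S} is only required on the nonempty sets $B\cap\Pi$ for
standard balls $B\subset B_1$.
\end{lemma}

Proof. We go through the steps of the interior proof. Balls below
$\partial\Pi$ are treated by reflection. In a ball centered on
$\partial\Pi$ we extend $\eta$ and $|\bar F(D^2u)|$ from the upper half
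as even functions. For an odd $w$ the functions $|Dw|$, $|D^2w|$, and
$\cR_\delta(D^2w)$ are even. Hence \eqref{S} and the inequality
$\cR_\delta(D^2u)\le|\bar F(D^2u)|$ hold in the whole ball. Smooth
approximations of $u$ can be taken odd.

(a) \emph{The comparison functions.} In a ball centered on $\partial\Pi$
we solve the problems for $v$ from Lemmas \ref{lem:osc} and
\ref{lem:decay} in the upper half, with $v=0$ on the flat part, and
extend $v$ as an odd function. By Theorem \ref{th:EK} (ii),
$v\in W^2_{\infty,\loc}$. The bounds for $\cR_\delta(D^2(u-v))$ and
$\cR_\delta(D^2(v-\zeta u))$ hold in the whole ball, with continuous even
right-hand sides, so that Lemma \ref{lem:Lin} applies. Where
$\bar F(D^2v)=0$ and in the mirror image of that set we have
$\cR_\delta(D^2v)=0$. So Theorems \ref{th:KS} (ii) and \ref{th:EK} (ii)
give the same bounds as before for $|Dv|$ and for the H\"older norm of
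the even function $|D^2v|$. The affine function subtracted in Lemma
\ref{lem:osc} can be taken odd. Thus that lemma holds in standard balls.

(b) \emph{Small drift.} In the proof of Theorem \ref{th:small} replace
each ball $B_{\nu r}(x)$, and each ball of radius $1/4$ used to estimate
$\dashint_CU\,dx$, by the standard ball from \eqref{geom}. Since
$\nu\ge64$, we get \eqref{sharpfn} and the subsequent estimates with
other constants $N$. So that theorem holds in every ball contained in
$B_1$, standard or not.

(c) \emph{Decay.} In a ball centered on $\partial\Pi$ the infimum
defining $E$ is attained at $c=0$. By (a) and (b) the proof of Lemma
\ref{lem:decay} applies in all standard balls. The iteration then gives
\eqref{camp} for $x\in\partial\Pi$. For other $x\in B_{1/2}$ and
$|x^d|\le r\le1/4$ use that $E(B_r(x))\le NE(B_{2r}(x'))$. For smaller
$r$ start the iteration at the radius $|x^d|\wedge(1/4)$. For $r\ge1/4$
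estimate \eqref{camp} is trivial.

(d) \emph{Absorption.} As before, \eqref{camp} and (b) give \eqref{last}
in $B_1$ and, after scaling, in all standard balls. By \eqref{geom}, Lemma
\ref{lem:abs} applies with $\vartheta=1/64$. \qed

\medskip
Now let $u$ be as in Theorem \ref{th:glob} (i). Near a boundary point,
after a rotation, flatten $\partial\Omega$ by a $C^{1,1}$-map $y=y(x)$
whose Jacobian matrix is within $\varepsilon$ of $I$. For
$\tilde u(y)=(u-g)(x)$ we have
$$
|D^2_x(u-g)-D^2_y\tilde u|\le N(d)\varepsilon|D^2_y\tilde u|
+N(\Omega)|D_y\tilde u| .
$$
If $B$ is a small standard ball of radius $r$ meeting $\Pi$, the preimage
of $B\cap\Pi$ lies in a set $\Omega\cap B_{2r}(z)$, $z\in\bar\Omega$, of
comparable measure. Arguing as in the proof of Theorem \ref{th:int}, we
find that $\tilde u$ satisfies \eqref{S} on $B\cap\Pi$ with
$$
\eta_0+\hat\theta+N\varepsilon,\qquad 2\gb+N,\qquad
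\bar G+K_0|u|+K_1\tau_0+N|D^2g|+\gb|Dg|
$$
in place of $\eta,\gb,f$. The average of the first function is at most
$\mu_1$ if $\theta,\hat\theta,\varepsilon$ are small. Also
$\|\gb|Dg|\|_{L_p(\Omega)}\le N\|g\|_{W^2_p(\Omega)}$. The odd extension
of $\tilde u$ is in $W^2_p$, because $\tilde u$ has zero trace. Lemma
\ref{lem:half}, a finite covering of $\partial\Omega$, and Theorem
\ref{th:int} prove assertion (i). \qed

\mysection{Proof of Theorems \protect\ref{th:ex} and
\protect\ref{th:glob} (ii)}

As in \cite{Kr_20}, we approximate by equations with bounded data. The
next lemma replaces the ellipticity assumption on $F$ made there.

\begin{lemma}\label{lem:Ft}
There is a function $\tilde F(\sfu'_0,\sfu'',x)$ such that, for almost all
$x\in\Omega$, it satisfies Assumption \ref{as3}, vanishes at $\sfu''=0$,
and $|\tilde F-F|\le2\theta|\sfu''|+4K_1\tau_0$.
\end{lemma}

Proof. We suppress $\sfu'_0$ and $x$. Apply \eqref{bmo} on shrinking
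balls, Lebesgue's theorem for a countable dense set of arguments, and
continuity. For almost all $x$ and all $\sfu_0',X,Y$ we obtain
$$
F(X)-F(Y)\le P^+(X-Y)+\theta(|X|+|Y|)+2K_1\tau_0 .
$$
Put $F_1(X)=\inf_Y\big[F(Y)+2\theta|Y|+P^+(X-Y)\big]$. Then
$$
F(X)-\theta|X|-2K_1\tau_0\le F_1(X)\le F(X)+2\theta|X|,
$$
and the infimum can be restricted to $|Y|\le3|X|+2K_1\tau_0/\theta$. Hence
$F_1$ is continuous in $\sfu'_0$ and measurable in $x$. Also
$F_1(X)-F_1(X')\le P^+(X-X')$, so that $DF_1\in\bS_\delta$. Take
$\tilde F=F_1-F_1(0)$. \qed

\medskip
We may disregard the exceptional null set. Let
$\Omega_n=\{\gb+\bar G\le n\}$ and let $\pi_n$ be the projection of
$\bR^d$ onto $\bar B_n$. Define
$$
H^n(\sfu,x)=H\big(\sfu'_0,\pi_n[\sfu'],\sfu'',x\big)I_{\Omega_n}(x)
+\tilde F(\sfu'_0,\sfu'',x)I_{\Omega\setminus\Omega_n}(x).
$$
This function satisfies Assumptions \ref{as1}--\ref{as4} with the same
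$F$ and with $\hat\theta\vee2\theta$, $\gb I_{\Omega_n}$,
$\bar GI_{\Omega_n}+4K_1\tau_0$ in place of $\hat\theta,\gb,\bar G$. For
small $\hat\theta,\theta$ and any continuous boundary data, Theorem
\ref{th:Kr} (i) yields a solution $u_n$ of $H^n[u_n]=0$. We have
$a_n^{ij}D_{ij}u_n=-H^n(u_n,Du_n,0,x)$ with $\bS_\delta$-valued $a_n$. So
there are operators $L_n,L_n'\in\cL(\delta,\|b\|)$, with drifts bounded by
$\gb$, such that
\begin{equation}\label{Ln}
|L_nu_n|\le K_0|u_n|+\bar G,\qquad (L'_nu_n)\sign u_n\ge-\bar G
\quad\text{on }\{u_n\ne0\},
\end{equation}
the first inequality being valid in all of $\Omega$.

\begin{lemma}\label{lem:lim}
If $d_*<p<d$ and the sequence $u_n$ is bounded in $W^2_{p,\loc}(\Omega)$,
then a subsequence converges weakly in this space to a solution of
\eqref{eq}.
\end{lemma}

Proof. Pass to a subsequence that converges weakly to some $u$, with
$u_n\to u$ in $W^1_{p,\loc}$ and $u_n,Du_n\to u,Du$ almost everywhere. On
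$\Omega_n\cap\Omega_l$ the two equations give
$$
\cR_\delta\big(D^2(u_n-u_l)\big)\le
\big|H(u_n,\pi_nDu_n,D^2u_l,x)-H(u_l,\pi_lDu_l,D^2u_l,x)\big| .
$$
For almost every $x$ we have $H(u_n,\pi_nDu_n,X,x)\to H(u,Du,X,x)$
uniformly on bounded sets of $X$. The functions $D^2u_l$ are bounded in
$L_{p,\loc}$, and $|\Omega\setminus\Omega_n|\to0$. Hence the left-hand
side tends to zero locally in measure as $n,l\to\infty$. Being bounded in
$L_{p,\loc}$, it tends to zero in $L_{q,\loc}$ for $d_*<q<p$. By Lemma
\ref{lem:Lin} (i), $D^2u_n$ converges locally in measure, necessarily to
$D^2u$. Along a further subsequence the convergence holds almost
everywhere, and therefore $H[u]=0$. \qed

\medskip
{\bf Proof of Theorem \ref{th:ex}}. Take $u_n$ with boundary data $g$.
Apply Theorem \ref{th:lin} with $r=\infty$ to $\pm u_n-\sup|g|$ on the
set where this function is positive. By \eqref{Ln} we get \eqref{sup} for
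$u_n$. Thus $|u_n|\le M$ and $|L_nu_n|\le f:=K_0M+\bar G$, with $M$
independent of $n$. We claim that the $u_n$ are equicontinuous in
$\bar\Omega$.

For $w\in W^2_p(B_r)$, $L\in\cL(\delta,\|b\|)$, and $\tau\in(0,1)$,
$$
\osc_{B_{\tau r}}w\le N\tau^{\alpha_1}\sup_{B_r}|w|
+Nr^{2-d/p}\|Lw\|_{L_p(B_r)}.
$$
Indeed, by approximation we may assume that $w$ and the coefficients are
smooth. Then we subtract from $w$ the solution of $Lv=Lw$ with zero
boundary data and use Theorems \ref{th:lin} and \ref{th:Saf}. Since
$p>d/2$, this gives equicontinuity at interior points.

Let $x_0\in\partial\Omega$ and let $B_r(y)$ be a small exterior ball
touching $\partial\Omega$ at $x_0$. For a large $\kappa(d,\delta)\ge1$ the
function $\psi=1-(r/|x-y|)^\kappa$ satisfies $P^+(D^2\psi)\le0$ and
$|D\psi|\le\kappa/r$ in $\Omega$. Let $\omega_g$ be the modulus of
continuity of $g$. The functions $\pm(u_n-g(x_0))-4M\psi-\omega_g(3r)$ are
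nonpositive on the boundary of $\Omega\cap B_{2r}(y)$. By Theorem
\ref{th:lin}, in this set
$$
|u_n-g(x_0)|\le4M\psi+\omega_g(3r)+Nr^{2-d/p}\|f\|_{L_p(\Omega)}
+NM\|\gb\|_{L_d(B_{3r}(x_0))}.
$$
The last three terms tend to zero with $r$, and $\psi(x_0)=0$. The claim
follows.

By Theorem \ref{th:int} the $u_n$ are now bounded in
$W^2_{p,\loc}(\Omega)$. Lemma \ref{lem:lim} and the Arzel\`a--Ascoli
theorem finish the proof. \qed

\medskip
{\bf Proof of Theorem \ref{th:glob} (ii)}. Extend $g$ to a function in
$W^2_p(\bR^d)$, let $g_n\in C_0^\infty$ converge to it, and take $u_n$
with boundary data $g_n$. The function $H^n(u_n(x),Du_n(x),\sfu'',x)$ of
$(\sfu'',x)$ satisfies the assumptions of Theorem \ref{th:Kr} (ii). By the
maximum principle the solution provided by that theorem is $u_n$. Hence
$u_n\in W^2_{d+1}(\Omega)$.

Put $\bar g_n=(1-\Delta)^{-1}|g_n-\Delta g_n|$. This function is
continuous, $\bar g_n\ge|g_n|$, and
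$\|\bar g_n\|_{W^2_p}\le N\|g_n\|_{W^2_p}$. Apply Theorem \ref{th:lin}
with $r=p$ to $\pm u_n-\bar g_n$ on the set where this function is
positive. By \eqref{Ln},
$$
\|u_n\|_{L_p(\Omega)}\le N\|\bar G\|_{L_p(\Omega)}+N\|g_n\|_{W^2_p}.
$$
Assertion (i) now bounds $u_n$ in $W^2_p(\Omega)$. By Lemma \ref{lem:lim}
a weak limit is a solution. It has the same trace as $g$ and satisfies
the required estimate. \qed

\mysection{Proof of Theorem \protect\ref{th:sharp}}

(i) We argue in a form dual to the laminate construction by which
\cite{CTW} shows the sharpness of its maximum estimate. By continuity
there is $\delta'\in[\delta,1)$ with $d_*(d,\delta')=p$. To simplify the
notation let $\delta'=\delta$. Then $p=z_m(s)$ for some $m\le d-1$ and
$s=\delta^2(d-m)/m$. Let $A_j$ be the diagonal matrix with entries
$\lambda^{j,s}$, so that $A_0=I$ and $P^-(A_m)=0$. Let $W(X)$ be either
$|P^-(X)|^p$ or $M|P^-(X)|^p-|X|^p$ with $M>0$, and put
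$$
V(X)=\inf_{\phi\in C_0^\infty(B_1)}\dashint_{B_1}W(X+D^2\phi)\,dx .
$$
Then $V\le W$, and $V$ is orthogonally invariant and positively
homogeneous of degree $p$.

As is well known, $V$ is convex in each diagonal entry. Indeed, let
$X=tX_1+(1-t)X_2$, where $X_1,X_2$ differ in the $i$th diagonal entry
only. Cutting off a rapidly oscillating function of $x^i$ gives test
functions with uniformly bounded Hessians such that $X+D^2\phi$ equals
$X_1$ and $X_2$ on open sets occupying almost the fractions $t$ and $1-t$
of $B_1$. We then almost fill these sets with disjoint balls and add in
them scaled copies of test functions for $X_1$ and $X_2$. Consequently,
on diagonal matrices $V$ is either identically $-\infty$ or finite and
continuous.

Suppose that it is finite, and put $V_j=V(A_j)$. Pass from $A_j$ to
$(1+\varepsilon)A_j$ by changing one entry at a time. By convexity, an
entry $1$ contributes at least $\varepsilon(V_j-V_{j+1}+o(1))/(1+s)$ to
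the increment of $V$. An entry $-s$ contributes at least
$\varepsilon s(V_j-V_{j-1}+o(1))/(1+s)$. Homogeneity gives
\begin{equation}\label{ineq}
(1+s)pV_j-(d-j)(V_j-V_{j+1})-sj(V_j-V_{j-1})\ge0,\qquad j<m .
\end{equation}
Put $k_j=\cK_j(p,s)$ and $w_j=\binom djs^{-j}$. By interlacing, $k_j>0$
for $j<m$, while $k_m=0$. Also $w_j(d-j)=w_{j+1}s(j+1)$. Multiply
\eqref{ineq} by $w_jk_j$ and sum over $j<m$. By \eqref{rec}, the sum of
the left-hand sides equals $w_{m-1}(d-m+1)k_{m-1}V_m$. Thus $V_m\ge0$, and
if $V_m=0$, then all inequalities \eqref{ineq} are equalities.

For $W=M|P^-|^p-|X|^p$ we have $V_m\le W(A_m)<0$. Hence $V(0)=-\infty$,
and some test function satisfies
$M\|P^-(D^2\phi)\|_{L_p}^p<\|D^2\phi\|_{L_p}^p$. Let $u$ be the sum of the
functions $-r^2\phi((x-x_i)/r)$ over disjoint balls $B_r(x_i)$ that fill a
fixed fraction of $B_{1/2}$. Taking $M$ large and then $r$ small proves
(a).

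For $W=|P^-|^p$ we have $V\ge0$ and $V_m=0$. So equality holds in
\eqref{ineq}, and $V_j=k_jV_0$. Suppose that $V_0>0$, so that
$V_{m-1}>0$. In deriving \eqref{ineq} for $j=m-1$, compare an entry $1$
with the value $-s+\tau$ instead of $-s$. At the resulting matrix
$V\le W\le N\tau^p$. Since $p>1$, for small $\tau>0$
$$
\frac{V_{m-1}-N\tau^p}{1+s-\tau}>\frac{V_{m-1}}{1+s}.
$$
This makes \eqref{ineq} strict, a contradiction. Hence $V(I)=0$.

Using small scaled copies of a test function again, we find
$\phi\in C_0^\infty(B_1)$ with $|\phi|\le1/4$ and
$\|P^-(I+D^2\phi)\|_{L_p(B_1)}\le\varepsilon$. Put $v=(1-|x|^2)/2-\phi$ and
$f=P^+(D^2v)=-P^-(I+D^2\phi)$. Let $u$ be any solution as in (b). By the
convexity of $P^+$, its mollifications satisfy
$P^+(D^2u^{(\tau)})\le f^{(\tau)}$, and $f^{(\tau)}\to f$ locally
uniformly. The maximum principle gives $u\ge v$, so that $u(0)\ge1/4$.

(ii) In $B_{1/10}$, for $0\le\varepsilon\le1/20$, put
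$$
\rho=(|x|^2+\varepsilon^2)^{1/2},\qquad u_\varepsilon=x^1\ln(1/\rho).
$$
Then $D_1u_\varepsilon\ge\frac12\ln(1/\rho)$ and
$|\Delta u_\varepsilon|\le N/\rho$. Hence
$\Delta u_\varepsilon+b_\varepsilon^1D_1u_\varepsilon=0$ with
$$
|b^1_\varepsilon|\le\gb:=\frac N{|x|\ln(1/|x|)}\in L_d(B_{1/10}).
$$
For $\varepsilon>0$ the functions $u_\varepsilon$ are smooth, uniformly
bounded, and uniformly smooth near the boundary. Since
$\Delta u_0=-dx^1/|x|^2$ is not in $L_d$ near the origin, their interior
$W^2_d$-norms are unbounded. Finally, $u_0\in W^2_q$ for all $q<d$. By
Theorem \ref{th:lin} it is the only solution of its Dirichlet problem in
$W^2_{q,\loc}\cap C$ for $q$ close to $d$. So that problem has no solution
in $W^2_{p,\loc}\cap C$ if $p\ge d$. The theorem is proved. \qed

\end{document}
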